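# Exact Limits of Non-Gaussian Coherence Thresholds for Long Fock-State Superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Gaussian coherence between Fock states $|k\rangle$ and $|n\rangle$ is certified by exceeding thresholds that have been computed numerically for small $n$, where they fall as $n$ grows. We determine their large-$n$ limits across the hierarchy, with no cutoff on the free states. A single quadratic inequality describes the limiting free set on the two levels and yields the absolute, relative and qubit thresholds. Below the top rank its coefficient is explicit. At the top rank the absolute threshold converges to a Bessel-function constant between 0.824 and 0.892, and it converges from below. The observed trend therefore reverses: for $|0\rangle+|n\rangle$ the threshold is eventually strictly increasing. We also prove that the Fock-fidelity threshold for stellar rank $n$ is monotone in $n$, which gives one criterion valid for every $n$.

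---

*Motivation.—*Genuine $n$-photon non-Gaussianity [1] and the stellar rank [2,3] order bosonic states by the Fock components that Gaussian operations cannot supply. Sensing and error correction also need coherence between distant Fock states. Asenbeck *et al.* [4] introduced the $L$-hierarchy to certify such coherence, with absolute, relative and qubit criteria. The theory is developed in Ref. [5], and related criteria have been applied to a trapped ion [6] and to dissipative state preparation [7].

Each threshold in this framework is a separate numerical optimization over Gaussian unitaries and core states [8]. For $|0\rangle+|n\rangle$, the reported top-rank values are 0.93, 0.86 and 0.80 at $n=1,2,4$ [5,9]. Reference [4] reports a decrease up to $n=7$ and attributes it to the growing difficulty of making long superpositions by Gaussian means. Thresholds for the stellar rank are likewise evaluated case by case [3,10,11]. To our knowledge, no limit or monotonicity theorem is known for either family.

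Here we determine the limits. We find that the decrease of the top-rank threshold is a small-$n$ effect.

*Principle and free states.—*Fix $0\le k<n$, and put $d=n-k$. Following Ref. [4], the free states of rank $l\le d$ are mixtures of the states

$$U\sum_{j=m}^{m+l-1}c_j|j\rangle , \tag{1}$$

where $U$ is any Gaussian unitary and $m\ge0$ is arbitrary. The classical free states are those in which $U$ is a displacement.

The coherence is $\mathcal C=2|\rho_{kn}|$. Its supremum over free states is the absolute threshold $T^{(l)}_{k,n}$, and we write $T_{k,n}$ at the top rank $l=d$. The *block* of $\rho$ is its $2\times2$ submatrix on $|k\rangle,|n\rangle$, with diagonal entries $P_k,P_n$.

Two quantities govern the limit. The first is defined through the generalized Bessel functions [12],

$$e^{ix\sin\theta+iy\sin(2\theta+\varphi)}=\sum_{j\in\mathbb Z}\mathcal J_j\,e^{ij\theta},\qquad p_*=\sup_{x,y,\varphi}\ \sum_{j<0}|\mathcal J_j|^2 . \tag{2}$$

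Appendix C proves

$$0.68<p_*<0.794 . \tag{3}$$

The second is a function $f$. Let $c_1\approx-0.136$ be the real root of $2c^3+5c^2+8c+1$, and set

$$\tau(c)=\begin{cases}2\sqrt{-c(1+c)}, & -\tfrac12\le c\le c_1,\\[1mm] \dfrac{(1-c)^2}{(1+c)\sqrt{5+2c+c^2}}, & c_1\le c<1 .\end{cases} \tag{4}$$

This function decreases continuously from 1 to 0. For $0<t\le1$, define $f(t)=\pi^{-1}\arccos\tau^{-1}(t)$, where $\tau^{-1}$ is the inverse function. In particular, $f(1)=2/3$.

**Theorem 1.** *Let $n\to\infty$ with $k/n\to0$. Put $p=p_*$ if $l=d$, and $p=f(t)$ if $l/d\to t\in(0,1)$. The set of blocks of free states converges, in Hausdorff distance, to the set $\mathcal S_p$ of positive semidefinite matrices with trace at most one that satisfy*

$$(1-p)\,|\rho_{kn}|^2\le p\,P_k\,(1-P_k-P_n). \tag{5}$$

*For the classical free states the same holds with $p=1/2$ and $p=\pi^{-1}\arccos(1-t)$, respectively.*

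Thus a free state pays for coherence with population outside the two levels. Since the whole limiting set is identified, no criterion based on the block can asymptotically improve on Eq. (5).

The theorem has a phase-space interpretation. The states (1) occupy an elliptical annulus whose area is proportional to $l$. On the scale $\sqrt n$, the state $|n\rangle$ is a circle and $|k\rangle$ is its center. The number $f(t)$ is the largest fraction of the circle covered by an annulus of relative area $t$ that also covers the center.

At the top rank, displacements of order $n^{-1/2}$ and squeezing of order $n^{-1}$ beat this geometric value by interference, so that $p_*>f(1)$. This resembles the quantum violation of the bound $2/3$ in Tsirelson's precession problem [13].

*Absolute non-Gaussian coherence criteria.—*Positivity gives $|\rho_{kn}|^2\le P_kP_n$. Together with Eq. (5), this implies $|\rho_{kn}|^2\le pP_k(1-P_k)$, and equality is possible at $P_k=1/2$. Hence

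$$T^{(l)}_{k,n}\to\sqrt{f(t)},\qquad T_{k,n}\to\sqrt{p_*}\in(0.824,\,0.892). \tag{6}$$

For example, the threshold at relative rank $t=1/\sqrt5$ tends to $1/\sqrt2$. For small $t$ the limit behaves as $\pi^{-1/2}(16\sqrt2\,t)^{1/8}$. The top-rank nonclassical threshold tends to $1/\sqrt2$.

The top-rank limit already exceeds the value 0.80 reported for $n=4$. The next theorem establishes the reversal without using that numerical value. It involves the threshold for genuine $n$-photon non-Gaussianity [1,10],

$$F_n=\sup_U\sum_{j<n}|\langle j|U^\dagger|n\rangle|^2 , \tag{7}$$

which is the largest fidelity with $|n\rangle$ available at stellar rank below $n$ [3].

**Theorem 2.** *For each fixed $k$ there is $\delta>0$ such that $T_{k,n}\le\sqrt{p_*}-\delta/n$ for all large $n$. In particular, $T_{k,n}$ is not eventually nonincreasing. For $k=0$,*

$$T_{0,n}=\sqrt{F_n}+O(n^{-3}),$$

*and $T_{0,n+1}>T_{0,n}$ for all large $n$.*

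The proof rests on the following property of Fock states.

**Theorem 3.** *For every $n\ge1$, $F_n\le F_{n+1}\le p_*$. Moreover, $F_n\to p_*$, and there is $\delta>0$ with $F_{n+1}-F_n\ge\delta/n^2$ for all large $n$.*

It follows that, for every $n\ge1$, a population $P_n\ge0.794$ certifies stellar rank at least $n$. The constant $p_*$ is the smallest threshold that works for all $n$. For comparison, the numerical value at $n=10$ is $F_{10}=0.65$ [9,10].

*Relative non-Gaussian coherence criteria.—*When $P_n$ is also measured, we maximize $\mathcal C$ over $P_k$ in $\mathcal S_p$. This gives the limiting two-dimensional threshold

$$\mathcal C\le\begin{cases}2\sqrt{P_n(1-P_n/p)}, & P_n\le p/(2-p),\\[1mm] \sqrt{p/(1-p)}\,(1-P_n), & P_n\ge p/(2-p).\end{cases} \tag{8}$$

When both populations are known, Eq. (5) is itself the optimal criterion.

Consider $(|0\rangle+|n\rangle)/\sqrt2$ after loss with transmission $\eta$, where $\eta^n\to\Lambda$, and dephasing that multiplies $\rho_{0n}$ by $\Gamma$. In the limit, $P_0=1/2$, $P_n=\Lambda/2$ and $|\rho_{0n}|=\Gamma\sqrt\Lambda/2$. The absolute criterion needs $\Gamma^2\Lambda>p$. Equation (5) is violated as soon as

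$$\Lambda>\frac{p}{p+(1-p)\Gamma^2}.$$

Any incomplete dephasing is therefore tolerated if the loss is small enough.

*Qubit non-Gaussian coherence criteria.—*The qubit measure of Ref. [4] is $\mathcal C\sin\vartheta+(P_k-P_n)\cos\vartheta$, with $0\le\vartheta\le\pi$. Maximizing it over the generators of $\mathcal S_p$ listed in Appendix D gives the limiting threshold

$$T_Q(\vartheta)=\max\left\{-\cos\vartheta,\ \frac{1-p}{2}\cos\vartheta+\sqrt{p+\frac{(1-p)^2}{4}\cos^2\vartheta}\right\}. \tag{9}$$

The two branches are monotone in $\cos\vartheta$ in opposite directions. The least demanding test lies at their crossing, where $T_Q=-\cos\vartheta=\sqrt{p/(2-p)}$.

*Conclusion.—*For long superpositions, the absolute, relative and qubit criteria reduce to the single inequality (5). The top-rank threshold eventually rises toward a constant below one, whose square is the optimal $n$-independent Fock-fidelity threshold for stellar rank.

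Two points remain open. The coherence results are asymptotic, and we do not locate the $n$ at which the trend turns, so they do not contradict the finite computations of Ref. [4]. Also, $p_*$ is specified exactly by Eq. (2), but we have only bracketed its value.

---

## Appendix A: Spectral form of the thresholds

Let $N=a^\dagger a$ and $H=UNU^\dagger$. Up to an irrelevant phase, $UaU^\dagger=ua+va^\dagger+\gamma$ with $u=\sqrt{1+|v|^2}$. Then

$$H=\mu N+(\zeta a^{\dagger2}+\lambda a^\dagger+\text{h.c.})+h_0, \tag{A1}$$

where

$$\zeta=uv,\qquad \lambda=u\gamma+v\bar\gamma,\qquad \mu=\sqrt{1+4|\zeta|^2},\qquad h_0=|v|^2+|\gamma|^2 .$$

Every pair $(\zeta,\lambda)\in\mathbb C^2$ occurs, and $|\gamma|\le(u+|v|)|\lambda|$.

Write $\Pr_j$ for the distribution of $H$ in $|j\rangle$, and $\Pr_\theta$ for the uniform distribution on the circle. The mean and variance of $\Pr_j$ are

$$h_j=h_0+\mu j,\qquad \sigma_j^2=2|\zeta|^2(j^2+j+1)+|\lambda|^2(2j+1).$$

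The ratio $\sigma_j^2/(2j+1)$ is nondecreasing in $j$. Hence $\sigma_k=o(\sigma_n)$ when $k/n\to0$.

The states (1) are the unit vectors in the range of the spectral projector $\Pi$ of $H$ on the *window* $[m,m+l-1]$. Put

$$q_j=\langle j|\Pi|j\rangle,\qquad \chi=\langle k|\Pi|n\rangle,\qquad G=\begin{pmatrix}q_k&\chi\\ \bar\chi&q_n\end{pmatrix}.$$

By polar decomposition, the amplitudes of such a vector have the form

$$(\psi_k,\psi_n)^T=G^{1/2}\mathbf y,\qquad|\mathbf y|\le1. \tag{A2}$$

Every unit $\mathbf y$ occurs if $G$ is invertible. Maximizing $2|\psi_k\psi_n|$ is an eigenvalue problem, as in Ref. [8]. Together with the convexity of $\mathcal C$, it gives

$$T^{(l)}_{k,n}=\sup_{U,m}\left(\sqrt{q_kq_n}+|\chi|\right). \tag{A3}$$

**Lemma 1.** *Take any sequence of Gaussian unitaries, with $n\to\infty$ and $k/n\to0$. Define*

$$g_n(\theta)=\lambda\sqrt d\,e^{i\theta}+\zeta d\,e^{2i\theta}+\text{c.c.}$$

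*(a) If $\sigma_n$ is bounded, then $\Pr_k[H=k]\to1$. If moreover $g_n\to g$, then $\Pr_n[H=n+j]\to|\mathcal J_j|^2$, where the $\mathcal J_j$ are the Fourier coefficients of $e^{i\Phi}$ and $\Phi'=g$.*

*(b) If $\sigma_n\to\infty$, then $\Pr_n[H\in I]-\Pr_\theta[h_n+g_n\in I]\to0$ uniformly over intervals $I$. Both probabilities tend to zero for intervals of length $o(\sigma_n)$.*

*(c) For every choice of windows, $\chi\to0$.*

*Proof.* Identify $|n+j\rangle$ with $e^{ij\theta}$, and let $L=-i\partial_\theta$. The $r$th moment of $H-h_n$ in $|n\rangle$ involves only matrix elements with $|j|\le2r$. These equal the matrix elements of $\mu L+g_n$ up to factors $1+o(1)$. Also, the mean of $g_n^2$ is $(1+o(1))\sigma_n^2$.

(a) Here $\zeta=O(1/n)$ and $\lambda=O(n^{-1/2})$. Thus $\mu\to1$ and $h_j-j\to0$ uniformly for $j\le n$. Since $\sigma_k\to0$ and $H$ has integer spectrum, the first claim follows.

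The moments of $H-n$ converge to those of $L+g=e^{-i\Phi}Le^{i\Phi}$ in the constant function. That distribution is $|\mathcal J_j|^2$. It decays faster than exponentially, so it is determined by its moments. The second claim follows by the method of moments. After a shift of $\theta$, the function $\Phi$ has the form in Eq. (2).

(b) We have $\mu/\sigma_n\le(1+2|\zeta|)/\sigma_n\to0$. Any subsequence has a further subsequence on which $g_n/\sigma_n\to g$, with $g$ nonconstant. On it, the moments of $(H-h_n)/\sigma_n$ converge to those of the bounded random variable $g(\theta)$. Thus both $(H-h_n)/\sigma_n$ and $g_n/\sigma_n$ converge in law to $g(\theta)$. The limiting distribution function is continuous, so the distribution functions converge uniformly. Both claims follow.

(c) By passing to subsequences, we may assume that case (a) or case (b) holds. In case (a), $\Pi|k\rangle$ is within $o(1)$ of either $|k\rangle$ or $0$, so $\chi\to0$. In case (b), let $I$ be centered at $h_k$ with half-width $\sqrt{\sigma_k\sigma_n}$. Then

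$$|\chi|\le\sqrt{\Pr\nolimits_k[H\notin I]}+\sqrt{\Pr\nolimits_n[H\in I]}\to0,$$

by Chebyshev's inequality and (b). ∎

## Appendix B: The geometric extremal problem

Let $K$ be a nonconstant real trigonometric polynomial of degree at most two. Denote its mean by $M$ and the amplitude of its second harmonic by $w/2$. Call $K$ *admissible* if $M\ge\sqrt{1+w^2/4}$. The following is a Remez-type problem; see Ref. [14] for the sharp Remez inequality on the circle.

**Lemma 2.** *For $0<t\le1$, every admissible $K$ satisfies $\Pr_\theta[0\le K\le t]\le f(t)$. For $t<1$, equality is attained with $M=\sqrt{1+w^2/4}$. Under the restriction $w=0$, the maximum is $\pi^{-1}\arccos(1-t)$, attained by $K=1-\cos\theta$.*

*Proof.* Put $y_c=4/(1-c)^2$. Maximizing a quadratic shows that Eq. (4) is equivalent to

$$\frac1{\tau(c)^2}=\max_{0\le y\le y_c}(1+cy)\bigl(1+(1+c)y\bigr). \tag{B1}$$

Let $E=\{0\le K\le t\}$, with isolated points discarded. Let its length be $2\beta>0$, and put $c=\cos\beta$.

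*Step 1: the leading coefficient.* Suppose a real trigonometric polynomial $Q$ of degree two takes values in $[0,t]$ on $E$ and has second-harmonic amplitude $w'/2>0$. We claim that

$$w'\le t\,y_c . \tag{B2}$$

Regard $\kappa=2Q/t-1$ as a Laurent polynomial in $z=e^{i\theta}$. Define

$$\Omega(z)=\log\bigl|\kappa+\sqrt{\kappa^2-1}\bigr|+2\log|z|,$$

choosing the root that makes the first term nonnegative. Then $\Omega$ extends to a subharmonic function on $\mathbb C$ and vanishes on $E$. At infinity, $\Omega=4\log|z|+\log(w'/t)+o(1)$.

By the maximum principle, $\Omega$ is at most four times the Green function of the complement of $E$. Hence $w'/t\le\operatorname{cap}(E)^{-4}$. A compact subset of the unit circle of length $2\beta$ has logarithmic capacity at least $\sin(\beta/2)$ [15, Theorem 5.3.2]. Since $\sin^{-4}(\beta/2)=y_c$, Eq. (B2) follows.

*Step 2: the mean.* Let $\{K\le t\}$ have length $2\beta'$, and put $c'=\cos\beta'\le c$. Since $M\ge1\ge t$, the function $K-t$ takes both signs. It therefore changes sign two or four times.

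With four sign changes, the set $\{K\le t\}$ consists of two arcs. Let their centers be $\theta_1,\theta_2$ and their half-lengths $\beta_1,\beta_2$, so that $\beta_1+\beta_2=\beta'$. Then

$$K-t=w\,[\cos(\theta-\theta_1)-\cos\beta_1]\,[\cos(\theta-\theta_2)-\cos\beta_2].$$

The centers are at least $\beta'$ apart, and $\cos\beta_1\cos\beta_2\le(1+c')/2$. Taking means gives

$$M\le t+w\left(c'+\tfrac12\right). \tag{B3}$$

With two sign changes, after a rotation,

$$K-t=(c'-\cos\theta)\,[R-\operatorname{Re}(We^{i\theta})],\qquad R\ge|W|=w .$$

Hence $M\le t+Rc'+w/2$. If $c'\le0$, this again implies Eq. (B3).

If $c<-1/2$, Eq. (B3) forces $w=0$ and $M=t$. Then $\beta'=\pi/2$, a contradiction. So $c\ge-1/2$.

Whenever Eq. (B3) holds, admissibility gives

$$1\le(M-w/2)(M+w/2)\le(t+cw)\bigl(t+(1+c)w\bigr). \tag{B4}$$

By Eqs. (B1) and (B2), $t\ge\tau(c)$.

The remaining case has two sign changes and $c'>0$. Choose $s\ge0$ with $|W+s|=R$. Since $\cos\theta>0$ on $E$, the polynomial

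$$Q=(\cos\theta-c')\,[R-\operatorname{Re}((W+s)e^{i\theta})]$$

satisfies $0\le Q\le t-K\le t$ on $E$. Step 1 gives $R\le ty_c$. Furthermore, $M-w/2\le t+cR$ and $M+w/2\le t+(1+c)R$. Thus Eq. (B4) holds with $R$ in place of $w$ on the right, and again $t\ge\tau(c)$.

In all cases $\beta/\pi\le f(t)$.

*Step 3: attainment.* For $t=\tau(c)<1$, let $y>0$ be the maximizer in Eq. (B1), and take

$$K=t\,[1+y(\cos\theta-1)(\cos\theta-c)].$$

This polynomial has $M>0$ and $M^2-w^2/4=1$. It lies in $[0,t]$ whenever $\cos\theta\ge c$.

*Step 4: the case $w=0$.* Write $K=M-A\cos\theta$ with $A>0$. The condition $0\le K\le t$ confines $\cos\theta$ to a subinterval of $[0,1]$. This subinterval has length at most $t$ if $A\ge1$, and it lies in $[1-t,1]$ if $A<1$. The density of $\cos\theta$ increases on $[0,1]$, so $[1-t,1]$ is optimal. ∎

## Appendix C: Bounds on $p_*$

*Lower bound.* Take $(x,y,\varphi)=(2.5,\,1.1,\,0)$. The Jacobi–Anger expansion gives

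$$(-1)^j\mathcal J_{-j}=\sum_{s\in\mathbb Z}J_{j+2s}(2.5)\,J_s(1.1).$$

The standard values [16] are as follows.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $J_i(2.5)$ | −.04838 | .49709 | .44606 | .21660 | .07378 | .01950 | .00422 | .00078 | .00012 | .00002 | .00000 |
| $J_i(1.1)$ | .71962 | .47090 | .13656 | .02569 | | | | | | | |

For $j=1,2,3,4$, the terms with $|s|\le3$ sum to $0.6674$, $0.4381$, $-0.1312$ and $-0.1730$.

Every omitted term has $|s|\ge4$ and $|j+2s|\ge4$. The inequality $|J_i(z)|\le(z/2)^{|i|}/|i|!$ bounds their total by $0.102\times0.0086<0.0009$. Including rounding, each error is below $0.001$. Therefore

$$p_*>0.666^2+0.437^2+0.130^2+0.171^2>0.68 .$$

*Upper bound.* We use the fourth-moment method of Ref. [17]. Let $X=-j$ with probability $|\mathcal J_j|^2$, and let a bar denote the mean over $\theta$. From $(L+g)1=g$ and $(L+g)^21=g^2-ig'$,

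$$\mathbb EX=0,\qquad \mathbb EX^2=\overline{g^2}=:V,\qquad \mathbb EX^3=-\overline{g^3},\qquad \mathbb EX^4=\overline{g^4}+\overline{g'^2}.$$

If the second harmonic carries a fraction $z$ of $V$, then

$$|\overline{g^3}|\le\tfrac32(1-z)\sqrt{2z}\,V^{3/2}\le\sqrt{\tfrac23}\,V^{3/2},\qquad \overline{g^4}=\left[\tfrac32+3z(1-z)\right]V^2\le\tfrac94V^2,\qquad \overline{g'^2}\le4V .$$

Put $V=2\omega^2/3$ with $\omega\ge0$, and $Y=X-1$. Then

$$\mathbb EY=-1,\qquad \mathbb EY^2=\tfrac23\omega^2+1,\qquad \mathbb EY^4\le\omega^4+\tfrac{16}9\omega^3+\tfrac{20}3\omega^2+1 .$$

The polynomial $\Theta(y)=-y(y-1)^2(y+2)=-y^4+3y^2-2y$ is nonpositive for $y\ge0$. Its maximum on the real line is $(9+6\sqrt3)/4$. With $s=\omega+1$, the moment bounds give

$$s^4\,[\mathbb E\,\Theta(Y/s)-1]\ge\omega\left(\tfrac29\omega^2-\tfrac53\omega+8\right)+3>0,$$

because the quadratic has negative discriminant. Hence $\Pr[X\le0]\ge4/(9+6\sqrt3)>0.2062$. This proves $p_*<0.794$.

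## Appendix D: Proof of Theorem 1

*Generators of $\mathcal S_p$.* The set $\mathcal S_p$ is compact and convex, since Eq. (5) defines a rotated second-order cone. A positive block with $P_k>0$ can be written as $\psi\psi^\dagger+s|n\rangle\langle n|$ with $s\ge0$. In these variables, Eq. (5) reads

$$|\psi_k|^2+|\psi_n|^2/p+s\le1 .$$

Thus $\mathcal S_p$ is the convex hull of the zero block, the block of $|n\rangle$, and the blocks $\psi\psi^\dagger$ with $|\psi_k|^2+|\psi_n|^2/p=1$.

*Free blocks approach $\mathcal S_p$.* The distance to a convex set is a convex function, so it suffices to treat pure free states. Take any sequence of them. Pass to a subsequence on which $G$ converges and on which $\sigma_n$ is either bounded or divergent. By Lemma 1(c), the limit of $G$ is diagonal.

If $q_k\to0$, then $\psi_k\to0$, and every limiting block lies in $\mathcal S_p$. Otherwise, by Eq. (A2), it suffices to show $\lim q_n\le p$.

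Suppose first that $\sigma_n$ is bounded. By Lemma 1(a), the window eventually contains $k$, so it ends at or before $k+l-1$. If $l/d\to t<1$, this gives $q_n\to0$. If $l=d$, it gives $\lim q_n\le p_*$.

Suppose next that $\sigma_n\to\infty$. Since $q_k$ is bounded below, Chebyshev's inequality gives $m\le h_k+O(\sigma_k)$. Thus $m=h_k-s+o(\sigma_n)$ with $s=\max(h_k-m,0)$. Using $h_n-h_k=\mu d$ and Lemma 1(b),

$$q_n=\Pr\nolimits_\theta[0\le K\le l/d]+o(1),\qquad K=\mu+\frac{s+g_n}{d}. \tag{D1}$$

This $K$ has $w=4|\zeta|$ and $M\ge\mu=\sqrt{1+w^2/4}$, so it is admissible. Lemma 2 gives

$$q_n\le f(l/d)+o(1). \tag{D2}$$

Since $f$ is continuous and $f(1)=2/3<p_*$, the required bound follows in both cases.

*All of $\mathcal S_p$ is approached.* Fock states are free, and they supply the zero block and the block of $|n\rangle$. By Eq. (A2), it remains to obtain $G\to\operatorname{diag}(1,p')$ with $p'$ arbitrarily close to $p$.

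For $l=d$, take the window $[k,n-1]$. Keep $g_n=g$ fixed and nearly optimal in Eq. (2). Lemma 1(a) and (c) give the claim.

For $l/d\to t<1$, take the extremal $K$ of Lemma 2. Choose $\zeta$ and $\lambda/\sqrt d$ independent of $n$ so that $\mu+g_n/d=K$. Then $\sigma_n$ has order $n$, and $\sigma_k=o(n)$. Take

$$m=\max\bigl(0,\lfloor h_k-\sqrt{n\sigma_k}\rfloor\bigr).$$

Chebyshev's inequality gives $q_k\to1$. Since $m=h_k+o(n)$, Lemma 1(b) gives $q_n\to f(t)$.

*Classical free states.* Set $\zeta=0$ throughout and use the last statement of Lemma 2. For bounded $\sigma_n$,

$$\sum_{j<0}|\mathcal J_j|^2=\tfrac12\,[1-J_0(x)^2],$$

whose maximum is $1/2$. The rest of the proof is unchanged. ∎

## Appendix E: Proofs of Theorems 3 and 2

*Existence of a maximizer.* For fixed $j$ and $n$, the probability $|\langle j|U^\dagger|n\rangle|^2$ is proportional to the overlap of two rapidly decreasing Wigner functions, one of them transformed by an area-preserving affine map. As $(\zeta,\lambda)\to\infty$, the image of a fixed disk meets any other fixed disk in vanishing area. The overlap therefore tends to zero, and the supremum in Eq. (7) is attained.

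*A gap at the maximizer.* Let $U$ be a maximizer and put $\psi=U^\dagger|n\rangle$, with $\psi_j=0$ for $j<0$. Vary $\psi$ by $\exp[\epsilon(za^{\dagger r}-\bar za^r)]$, where $r=1,2$ and $z\in\mathbb C$. Stationarity of $\sum_{j<n}|\psi_j|^2$ gives

$$\bar\psi_n\psi_{n-1}=0,\qquad \sqrt{n-1}\,\bar\psi_n\psi_{n-2}+\sqrt{n+1}\,\bar\psi_{n+1}\psi_{n-1}=0 . \tag{E1}$$

Hence at least one of the following holds:

$$\text{(I) }\psi_{n-2}=\psi_{n-1}=0,\qquad \text{(II) }\psi_{n-1}=\psi_n=0,\qquad \text{(III) }\psi_n=\psi_{n+1}=0 .$$

Split $\psi=\psi_-+\psi_+$, where $\psi_-$ contains the levels below $n$. In each case the supports of $\psi_-$ and $\psi_+$ are at distance at least three.

*Monotonicity.* Let $b^\dagger=U^\dagger a^\dagger U=ua^\dagger-\bar va+\gamma'$, where $|\gamma'|\le(u+|v|)|\gamma|$. We have $b^\dagger b\,\psi=n\psi$, and $b^\dagger b$ only couples levels at distance at most two. Therefore

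$$\langle\psi_-|b^\dagger b|\psi_-\rangle=nF_n,\qquad \|b^\dagger\psi_-\|^2=(n+1)F_n .$$

The vectors $b^\dagger\psi_-$ and $b^\dagger\psi_+$ have disjoint supports, and the first is supported on levels $j\le n$. Now use the same $U$ at the next order, with $\psi'=U^\dagger|n+1\rangle=b^\dagger\psi/\sqrt{n+1}$. This gives

$$F_{n+1}\ge\sum_{j\le n}|\psi'_j|^2=F_n+\mathcal E,\qquad \mathcal E=\frac1{n+1}\sum_{j\le n}|(b^\dagger\psi_+)_j|^2\ge0 . \tag{E2}$$

*The limit.* Note that $F_n=\max_U\Pr_n[H\le n-1]$. Lemma 1(a), applied with $k=0$ and fixed $g$, gives $\lim F_n\ge p_*$.

Suppose $\sigma_n\to\infty$ along a sequence of maximizers. Since $h_n\ge n$, Lemma 1(b) gives $F_n\le\Pr_\theta[g_n<0]+o(1)$. The values of $g_n$ at any three equally spaced angles sum to zero, so this probability is at most $2/3$. This contradicts $p_*>2/3$.

Thus $\sigma_n$ is bounded along maximizers, and Lemma 1(a) gives $F_n\to p_*$. The second harmonic of $g_n$ also stays away from zero, because without it the limiting value is at most $1/2$. Consequently,

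$$u\to1,\qquad |v|\asymp1/n,\qquad \gamma'=O(n^{-1/2}). \tag{E3}$$

*The size of the increments.* Suppose that $\Delta=F_{n+1}-F_n=o(n^{-2})$ along a subsequence. Refine it so that one of (I)–(III) always holds, $g_n$ converges, and $\psi_{n+j}\to z_j$ for every $j$. Lemma 1(a) gives $\sum_j|z_j|^2=1$.

By Eq. (E3), after a further refinement the equation $b^\dagger b\,\psi=n\psi$ converges to

$$jz_j+Az_{j-1}+\bar Az_{j+1}+Bz_{j-2}+\bar Bz_{j+2}=0,\qquad B\ne0 .$$

Hence no four consecutive $z_j$ can vanish. We now show that four consecutive $z_j$ do vanish.

By Eq. (E2), $\mathcal E=o(n^{-2})$, and $\psi'$ is within $\Delta$ of being optimal at order $n+1$. Consider the variations generated by $n^{-r/2}(za^{\dagger r}-\bar za^r)$, with $|z|=1$ and $r=1,2$. Their single and double commutators with the projector onto $j\le n$ have a bounded number of bounded matrix elements. The second derivatives of the objective are therefore bounded, and its first derivatives at $\psi'$ are $O(\sqrt\Delta)$. As in Eq. (E1), this yields

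$$\bar\psi'_{n+1}\psi'_n=o(1/n), \tag{E4}$$

$$\sqrt{\tfrac n{n+2}}\;\bar\psi'_{n+1}\psi'_{n-1}+\bar\psi'_{n+2}\psi'_n=o(1/n). \tag{E5}$$

For bounded $j-n$, Eq. (E3) gives

$$\psi'_j=(1+o(1))\,\psi_{j-1}-(1+o(1))\,\bar v\,\psi_{j+1}+O(1/n)\,\psi_j .$$

We treat the three cases in turn.

(I) Here $z_{-2}=z_{-1}=0$ and $\mathcal E=|\psi'_{n-1}|^2+|\psi'_n|^2$. The first term forces $z_0=0$. The second then forces $z_1=0$.

(II) Here $z_{-1}=z_0=0$ and $\mathcal E=|\psi'_n|^2$, which forces $z_1=0$. Then $\psi'_n=o(1/n)$, $\psi'_{n+1}=-\bar v(z_2+o(1))$ and $\psi'_{n-1}\to z_{-2}$. Equation (E5) gives $z_2z_{-2}=0$.

(III) Here $z_0=z_1=0$, $\psi'_{n+1}=-\bar v(z_2+o(1))$, $\psi'_n\to z_{-1}$ and $\psi'_{n+2}=O(1/n)$. Equation (E4) gives $z_2z_{-1}=0$.

- If $z_2=0$, then $\psi'_{n+2}=-\bar v(z_3+o(1))$, and Eq. (E5) gives $z_3z_{-1}=0$.
- If $z_{-1}=0$, then Eq. (E5) gives $z_2z_{-2}=0$.

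Every case produces four consecutive zeros, a contradiction. Thus $\liminf n^2\Delta>0$, which completes the proof of Theorem 3. ∎

*Proof of Theorem 2.* Fix $k$. Choose $U$ and $m$ within $n^{-3}$ of the supremum in Eq. (A3), at the top rank. Theorem 1 and Lemma 1(c) give $q_kq_n\to p_*>2/3$. By Eq. (D2), $\sigma_n$ is bounded.

The window therefore eventually contains $k$. So $m\le k$, and the upper end $m'$ of the window lies in $[d-1,n-1]$. In particular, $q_n\le F_n$.

The moments $\langle k|H^6|k\rangle$ and $\langle n|(H-n)^6|n\rangle$ are bounded, by Eq. (A1) and the proof of Lemma 1(a). Since $\langle k|n\rangle=0$, Markov's inequality gives

$$|\chi|\le\sqrt{\Pr\nolimits_k[H>m']}+\sqrt{\Pr\nolimits_n[H<m]}=O(n^{-3}).$$

Hence $T_{k,n}\le\sqrt{F_n}+O(n^{-3})$. Summing the increments in Theorem 3 gives $p_*-F_n\ge\delta/n$ for large $n$. This proves the first assertion, with a smaller $\delta$. Because $T_{k,n}\to\sqrt{p_*}$, the sequence cannot be eventually nonincreasing.

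For $k=0$, use a maximizer of $F_n$ and the window $[0,n-1]$. Then $q_n=F_n$, and the same moment bound gives $q_0=1-O(n^{-6})$. Equation (A3) supplies the matching lower bound, so $T_{0,n}=\sqrt{F_n}+O(n^{-3})$. Finally, Theorem 3 gives

$$T_{0,n+1}-T_{0,n}\ge\frac{\delta}{2n^2}-O(n^{-3})>0$$

for all large $n$. ∎

## References

[1] L. Lachman, I. Straka, J. Hloušek, M. Ježek, and R. Filip, Phys. Rev. Lett. **123**, 043601 (2019).

[2] U. Chabaud, D. Markham, and F. Grosshans, Phys. Rev. Lett. **124**, 063605 (2020).

[3] U. Chabaud *et al.*, *Certification of non-Gaussian states with operational measurements*, arXiv:2011.04320.

[4] B. E. Asenbeck, L. Lachman, A. Boyer, P. Giri, A. Urvoy, R. Filip, and J. Laurat, *Hierarchical verification of non-Gaussian coherence in bosonic quantum states*, arXiv:2501.14032.

[5] L. Lachman *et al.*, *Hierarchies of quantum non-Gaussian coherences for bosonic systems: a theoretical study*, arXiv:2501.14033.

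[6] A. Kovalenko *et al.*, *Quantum non-Gaussian coherences of an oscillating atom*, arXiv:2412.09249.

[7] S. Kaewkongtham, K. Park, D. W. Moore, A. Ritboon, and R. Filip, arXiv:2611.15547.

[8] J. Fiurášek, *Efficient construction of witnesses of stellar rank of nonclassical states of light*, arXiv:2412.14356.

[9] G. P. Teja, C. Kumar, L. Lachman, and R. Filip, arXiv:2509.04891.

[10] L. Podhora *et al.*, *Quantum non-Gaussianity of multi-phonon states of a single atom*, arXiv:2111.10129.

[11] J. Provazník *et al.*, arXiv:2603.03185; O. Hahn *et al.*, arXiv:2610.40827.

[12] H. J. Korsch, A. Klumpp, and D. Witthaut, J. Phys. A **39**, 14947 (2006).

[13] B. Tsirelson, *How often is the coordinate of a harmonic oscillator positive?*, arXiv:quant-ph/0611147.

[14] S. Tikhonov and P. Yuditskii, *Sharp Remez inequality*, Constr. Approx. **52**, 233 (2020).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

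[16] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Chap. 9.

[17] S. He, J. Zhang, and S. Zhang, Math. Oper. Res. **35**, 208 (2010).
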